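\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\Mbar}{\overline{M}}

\title{\bf Cluster algebra and quantum cohomology of flag varieties:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short proof of the theorem of He and Zhang that the $A_n$-type cluster algebra embeds into the equivariant quantum cohomology ring of a partial flag variety, extended by formal variables, with cluster variables going to rescaled Chern polynomials of subquotients of the tautological flag. A reparametrization of rational curves, the count of a single line and a comparison of degrees show that these Chern polynomials are continuants. The exchange relations are then Euler's identity for continuants.

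We also reprove their second result, the all-genus Seiberg duality for $A_n$-type quivers, by showing that all the varieties concerned are equivariantly isomorphic to the flag variety.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A quiver gives rise to two commutative algebras of quite different origin: the cluster algebra of Fomin and Zelevinsky \cite{FZ1,FZ2}, and the quantum cohomology ring of a quiver variety. Following the study of Seiberg duality by Benini, Park and Zhao \cite{BPZ}, He and Zhang \cite{HZ} conjectured that the first maps to the second. Their main theorem constructs this map for the linear quiver, whose variety is a partial flag variety, and shows that it is injective.

We know of two proofs. The one in \cite{HZ} moves to a toric variety through the abelian/nonabelian correspondence \cite{CKS}. It computes quantum corrections there by expanding determinants, and reaches the general exchange relation through a series of inductions. Zhang and Zhou \cite{ZZ} recover the theorem from a result on all acyclic quivers. They present the quasimap quantum cohomology by abelianizing $I$-functions with insertions, and compare it with the Gromov--Witten ring using \cite{GuK}.

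The proof given here starts from the definition of the quantum product and uses only the foundational facts listed in Section \ref{sec:GW}. It needs no presentation of the ring, no quantum Pieri or Giambelli formula, no abelianization and no $I$-function. On the algebraic side it does not need the Laurent phenomenon.

\subsection{The cluster algebra theorem for A-type quivers}\label{sec:statement}
Fix integers $0=N_0<N_1<\dots<N_{n+1}=N$. Let $Fl$ be the variety of flags $U_1\subset\dots\subset U_n\subset\C^N$ with $\dim U_i=N_i$. It carries an action of $S=(\C^*)^N$ and tautological bundles $0=S_0\subset S_1\subset\dots\subset S_{n+1}=\mc O^N$. For an equivariant bundle $E$ of rank $r$ put $c_t^S(E)=\sum_i c_i^S(E)\,t^{r-i}$, and abbreviate
\[
P_{l,m}=c_t^S(S_m/S_l)\quad(0\le l\le m\le n+1),\qquad
z_k=(-1)^{N_k+N_{k-1}}q_k\quad(1\le k\le n),
\]
where the $q_k$ are the K\"ahler variables. Let $\Lambda=\Q[\xi_1^{\pm1},\dots,\xi_{n+1}^{\pm1}]$ and $\xi_0=1$, and extend scalars by
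\begin{equation}\label{eqn:xi}
R=QH_S^*(Fl)\otimes_{\Q[q]}\Lambda,\qquad q_k=(-1)^{N_k+N_{k+1}}\xi_{k-1}\xi_{k+1}^{-1}.
\end{equation}
This extension is implicit in \cite{HZ}; we write it out as in \cite{ZZ}.

Let $\mathscr A_n$ be the cluster algebra of the quiver $1\to2\to\dots\to n+1$ with the last node frozen. Give node $i$ the rank $N_i$. After any sequence of mutations, each node has a label $[l,m]$ and rank $N_m-N_l$, see Lemma \ref{lem:flip}.

\begin{thm}[{\cite[Theorem 1.3]{HZ}}]\label{thm:main}
There is an injective $\Q$-algebra homomorphism $\psi:\mathscr A_n\to R[t]$ with the following properties.
\begin{enumerate}
\item On the initial cluster, $\psi(x_i)=(-1)^{N_i}\xi_i\,c_t^S(S_i)$ for $1\le i\le n+1$.
\item In every seed, the variable at a node $[l,m]$, of rank $N_m-N_l$, has image
\[
(-1)^{N_m-N_l}\xi_m\xi_l^{-1}\,c_t^S(S_m/S_l).
\]
\end{enumerate}
\end{thm}

The geometric content lies in the quantum cohomological cluster exchange relations.

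\begin{thm}[{\cite[Theorem 1.4(1)]{HZ}}]\label{thm:exchange}
For $0\le l\le p<k<m\le n+1$, the following holds in $QH_S^*(Fl)[t]$:
\begin{equation}\label{eqn:exchange}
P_{l,k}*P_{p+1,m}=P_{l,m}*P_{p+1,k}+z_{p+1}\cdots z_k\,P_{l,p}*P_{k+1,m}.
\end{equation}
\end{thm}

We prove it by identifying $P_{l,m}$ with a continuant in $P_{l,l+1},\dots,P_{m-1,m}$, see Proposition \ref{prop:continuant}. Along a rational curve on which $U_k$ is constant, the parts of the flag below and above $U_k$ can be reparametrized separately. This makes $P_{l,m}$ and the continuant agree modulo each of $q_{l+1},\dots,q_{m-1}$. For $m-l\ge3$ the product of these variables has too large a degree to occur, so the two are equal. For $m-l=2$ one counts a line in a Grassmannian.

The ingredients have a history. The strategy of setting one $q_k$ to zero at a time and concluding by degree is due to Givental and Kim \cite{GK}, and for partial flags to Astashkevich and Sadov \cite{AS} and Kim \cite{Kim1,Kim2}. They used it, together with functoriality properties of equivariant quantum cohomology, to find the defining relations of the ring. Those relations are the case $(l,m)=(0,n+1)$ of Proposition \ref{prop:continuant}. The case $l=0$ is a known quantum Giambelli formula \cite{CF,Buch,AC}, recently extended to some Schubert varieties in \cite{CK}; for other intervals in the complete flag variety, compare \cite{Post}. Our reparametrization is a variant of the usual proof that two-point functions have no quantum correction \cite[Section 3.1]{AS}. Continuants are a known model for type $A$ cluster variables, see \cite{YZ,FWZ}, and \cite[Remark 5.3]{HZ} records Fomin's observation that \eqref{eqn:exchange} resembles an identity in \cite{FWZ}. The point of this paper is that the Givental--Kim induction can be run on all subquotients inside one ring, where the reparametrization replaces the functoriality theory, and that this suffices for Theorem \ref{thm:main}.

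\begin{rem}
Our $c_t^S(S_k)$ is $\prod_j(t-y_j)$, where the $y_j$ are the Chern roots of $S_k^\vee$. This is the normalization used in the computations of \cite[Section 5]{HZ}. If one applies the formula $\sum_i(-1)^ic_i^S(E)t^{r-i}$ of \cite[Section 3]{HZ} to the subquotients $S_m/S_l$ instead, both theorems hold with $q_k$ replaced by $(-1)^{N_{k+1}-N_{k-1}}q_k$. The automorphism $(-1)^{\deg}$ of $QH_S^*(Fl)$ exchanges the two versions.
\end{rem}

\subsection{Gromov--Witten theory and Seiberg duality}
Each quiver with potential obtained from the linear quiver by mutations defines a variety $\mc Z$, a GIT quotient of the critical locus of the potential. After genus zero work of Zhang \cite{Z}, He and Zhang proved that mutation preserves the Gromov--Witten invariants of these varieties in all genera \cite[Theorem 1.1]{HZ}. They compare the terms of the virtual localization formula. We obtain their result from a generalization of the classical isomorphism $Gr(r,N)\cong Gr(N-r,N)$.

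\begin{thm}[Theorem \ref{thm:seiberg}]
Every such $\mc Z$ is $S$-equivariantly isomorphic to $Fl$. In particular, mutation preserves all equivariant descendant Gromov--Witten invariants.
\end{thm}

\subsection{Outline of the paper}
Sections \ref{sec:quivers} and \ref{sec:GW} recall the polygon model of $\mathscr A_n$ and the quantum product. Theorems \ref{thm:main} and \ref{thm:exchange} are proved in Section \ref{sec:proof}. Section \ref{sec:seiberg} treats Seiberg duality and plays no part in the proof of the main theorem.

\section{Quivers and cluster algebras}\label{sec:quivers}

\subsection{Cluster algebras}
\begin{dfn}
Consider a quiver without loops or $2$-cycles whose nodes $u$ carry algebraically independent variables $x_u$ and ranks $r_u$. \emph{Mutation} at a non-frozen node $v$ adds an arrow $u\to w$ for each path $u\to v\to w$, reverses the arrows at $v$, and cancels $2$-cycles. It replaces $x_v$ and $r_v$ by $x_v'$ and $r_v'$, where
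\[
x_vx_v'=\prod_{v\to w}x_w+\prod_{u\to v}x_u,\qquad
r_v+r_v'=\max\Big(\sum_{v\to w}r_w,\ \sum_{u\to v}r_u\Big).
\]
The \emph{cluster algebra} $\mathscr A_n$ is the $\Q$-subalgebra of $\Q(x_1,\dots,x_{n+1})$ generated by the variables of all seeds obtained by mutations from the linear quiver $1\to\dots\to n+1$.
\end{dfn}

\subsection{A-mutation-equivalent quivers and triangulations}
We recall the standard polygon model \cite{FZ2,FWZ}. Number the vertices of a convex $(n+3)$-gon $0,\dots,n+2$ in order. For $0\le l\le m\le n+1$, let $[l,m]$ be the segment from vertex $l$ to vertex $m+1$. The sides of the polygon are the segments $[i,i]$ and the \emph{root} $[0,n+1]$.

\begin{dfn}
Let $T$ be a triangulation. A triangle of $T$ with vertices $l<j<m+1$ has \emph{left side} $[l,j-1]$, \emph{long side} $[l,m]$ and \emph{right side} $[j,m]$. For each triangle draw the arrows
\begin{equation}\label{eqn:triangle}
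[l,j-1]\longrightarrow[l,m]\longrightarrow[j,m]\longrightarrow[l,j-1].
\end{equation}
Discard the segments $[i,i]$ with their arrows, freeze the root, and give $[l,m]$ the rank $N_m-N_l$. The result is the decorated quiver $\mathbf Q_T$.
\end{dfn}

A discarded segment is understood to have rank $0$ and variable $1$. The triangulation with diagonals $[0,1],\dots,[0,n]$ gives the linear quiver with ranks $N_i$. A \emph{flip} exchanges the two diagonals $v=[l,k]$ and $v'=[p+1,m]$ of a quadrilateral, where $l\le p<k<m$. The sides of this quadrilateral are
\[
v_1=[l,m],\qquad v_2=[k+1,m],\qquad v_3=[l,p],\qquad v_4=[p+1,k].
\]

\begin{lem}\label{lem:flip}
Flipping a diagonal of $T$ mutates the decorated quiver $\mathbf Q_T$ at that diagonal. The exchange relation is
\begin{equation}\label{eqn:ptolemy}
x_{[l,k]}\,x_{[p+1,m]}=x_{[l,m]}\,x_{[p+1,k]}+x_{[l,p]}\,x_{[k+1,m]}.
\end{equation}
\end{lem}
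\begin{proof}
As mutation is an involution, we may assume that $v\in T$. The two triangles at $v$ give the cycles $v_2\to v\to v_1\to v_2$ and $v_3\to v\to v_4\to v_3$, whence \eqref{eqn:ptolemy}. Mutation turns them into $v_3\to v_1\to v'\to v_3$ and $v_4\to v'\to v_2\to v_4$, the cycles of the two triangles at $v'$. Finally $r_v+r_{v'}=r_{v_1}+r_{v_4}$, and this exceeds $r_{v_2}+r_{v_3}$ by $(N_{k+1}-N_{p+1})+(N_k-N_p)>0$.
\end{proof}

\section{Gromov--Witten theory and the quantum cohomology ring}\label{sec:GW}
A map $f:C\to Fl$ from a connected projective curve has degree $d=(d_1,\dots,d_n)$, where $d_k=\deg f^*S_k^\vee\ge0$. We have $d_k=0$ exactly when the subspace $U_k$ is constant along $f$. Let $\Mbar_d=\Mbar_{0,3}(Fl,d)$ be the space of three-pointed stable maps of genus zero. The quantum product on $QH_S^*(Fl)=H_S^*(Fl,\Q)\otimes\Q[q_1,\dots,q_n]$ is
\begin{equation}\label{eqn:product}
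\alpha*\gamma=\sum_d q^d\,(ev_3)_*\big(ev_1^*\alpha\cup ev_2^*\gamma\cap[\Mbar_d]\big).
\end{equation}
We use three standard facts.
\begin{enumerate}
\item[(F1)] The product is commutative and associative with unit $1$, and its $d=0$ term is the cup product. It is graded by complex degree, with $\deg q_k=N_{k+1}-N_{k-1}$. See \cite{FP,Kim2}.
\item[(F2)] The space $\Mbar_d$ is projective and has the expected pure dimension, and $[\Mbar_d]$ is its equivariant fundamental class. The maps with domain $\PP^1$ form a dense open subset \cite[Theorems 1--3]{FP}. On this subset we place the markings at three fixed points $p_1,p_2,p_3$, so that its points are simply the morphisms $\PP^1\to Fl$ of degree $d$.
\item[(F3)] On a flag variety, a nonequivariant genus zero invariant of three Schubert classes, with codimensions adding up to the dimension of the moduli space, is the number of maps from $\PP^1$ of the given degree that send $p_1,p_2,p_3$ into general translates of the Schubert varieties \cite[Lemma 14]{FP}.
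\end{enumerate}
Set $\deg t=1$. Then $P_{l,m}$ is homogeneous of degree $N_m-N_l$, and it is monic of that degree in $t$. The ring $QH_S^*(Fl)[t]$ is nonnegatively graded, and its part of degree zero is $\Q$.

\section{Proof of the cluster algebra theorem for A-type}\label{sec:proof}
We first deduce the embedding from the exchange relations, and then prove the relations.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:exchange}]
Put $\eta_i=(-1)^{N_i}\xi_i$ and $Y_{l,m}=\eta_m\eta_l^{-1}P_{l,m}\in R[t]$, so that $Y_{i,i}=1$. By \eqref{eqn:xi} we have $z_a=\eta_{a-1}/\eta_{a+1}$, and hence $z_{p+1}\cdots z_k=\eta_p\eta_{p+1}/(\eta_k\eta_{k+1})$. Multiplying \eqref{eqn:exchange} by $\eta_k\eta_m/(\eta_l\eta_{p+1})$ gives
\begin{equation}\label{eqn:Y}
Y_{l,k}*Y_{p+1,m}=Y_{l,m}*Y_{p+1,k}+Y_{l,p}*Y_{k+1,m}.
\end{equation}

Define $\psi:\Q[x_1,\dots,x_{n+1}]\to R[t]$ by $x_i\mapsto Y_{0,i}$. The image of a monomial $x^a$ has leading term $\eta^at^{\sum a_iN_i}$ in $t$. The monomials $\eta^a$ are linearly independent over $\Q$, so for every nonzero polynomial $F$ the leading coefficient of $\psi(F)$ is a nonzero element of $\Lambda$. Since $R$ is a free module over the domain $\Lambda$, the element $\psi(F)$ is not a zero divisor. Thus $\psi$ extends to a homomorphism from $\Q(x_1,\dots,x_{n+1})$ to the total ring of fractions of $R[t]$. This extension is injective because its source is a field.

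In the initial seed, $\psi$ sends the variable at each node $[l,m]$ to $Y_{l,m}$. This property survives a mutation: apply $\psi$ to \eqref{eqn:ptolemy}, compare with \eqref{eqn:Y}, and cancel the invertible image of the old variable. It therefore holds in every seed. In particular $\psi(\mathscr A_n)\subset R[t]$.
\end{proof}

\subsection{Two fundamental relations in the quantum cohomology ring}

\begin{lem}\label{lem:split}
For $l<k<m$ we have $P_{l,k}*P_{k,m}\equiv P_{l,m}\pmod{q_k}$.
\end{lem}
\begin{proof}
The $d=0$ term of the product is $P_{l,m}$ by the Whitney formula. We must show that a degree $d\ne0$ with $d_k=0$ contributes nothing to \eqref{eqn:product}.

Let $\rho':Fl\to Fl'$ and $\rho'':Fl\to Fl''$ be the projections that remember $(U_1,\dots,U_k)$ and $(U_k,\dots,U_n)$ respectively. Then $P_{l,k}$ is pulled back from $Fl'$ and $P_{k,m}$ from $Fl''$. By the projection formula it suffices to prove that $\epsilon_*[\Mbar_d]=0$ for the equivariant map
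\[
\epsilon=(\rho'\circ ev_1,\ \rho''\circ ev_2,\ ev_3):\Mbar_d\longrightarrow Fl'\times Fl''\times Fl.
\]

Let $f:\PP^1\to Fl$ have degree $d$, and write $f=(f',f'')$ with $f'=\rho'\circ f$ and $f''=\rho''\circ f$. Since $d\neq0$, one of $f',f''$ is nonconstant. Suppose that it is $f'$, and let $g$ range over the group $\C^*$ of automorphisms of $\PP^1$ that fix $p_1$ and $p_3$. Because $U_k$ is constant along $f$, the pair
\[
f_g=(f'\circ g,\ f'')
\]
is again a map to $Fl$ of degree $d$. It satisfies $\epsilon(f_g)=\epsilon(f)$. Only finitely many $g$ preserve the nonconstant map $f'$, so the $f_g$ trace out a curve through $f$ in a fibre of $\epsilon$. If $f''$ is nonconstant, the same holds for the maps $(f',f''\circ g)$ with $g$ fixing $p_2$ and $p_3$.

By (F2), the map $\epsilon$ therefore lowers the dimension of every component of $\Mbar_d$. Hence $\epsilon_*[\Mbar_d]=0$.
\end{proof}

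The second relation comes down to Witten's relation for the Grassmannian \cite{Wit}.

\begin{lem}\label{lem:line}
For $1\le k\le n$ we have $P_{k-1,k}*P_{k,k+1}=P_{k-1,k+1}+z_k$.
\end{lem}
\begin{proof}
Put $r=N_k-N_{k-1}$ and $s=N_{k+1}-N_k$. The product has degree $r+s=\deg q_k$, so by Lemma \ref{lem:split} it equals $P_{k-1,k+1}+c\,q_k$ with $c\in\Q$. Setting $t$ and the equivariant parameters to zero, we find
\[
c=\big\langle c_r(S_k/S_{k-1}),\ c_s(S_{k+1}/S_k),\ [\mathrm{pt}]\big\rangle_{0,3,d},\qquad\text{where } q^d=q_k.
\]
By homogeneity this is an integral over the fibre of $ev_3$ at any flag $U_\bullet$. Along a map in that fibre only the $k$-th subspace moves. So $c$ is the corresponding degree one invariant of the Grassmannian of $r$-planes $E$ in $U_{k+1}/U_{k-1}$.

On this Grassmannian, $(-1)^rc_r(S_k/S_{k-1})$ and $c_s(S_{k+1}/S_k)$ are the classes of $\{E\subset H\}$ and $\{E\supset L\}$, where $H$ is a hyperplane and $\dim L=1$. A line is a pencil $\{A\subset E\subset B\}$ with $\dim A=r-1$ and $\dim B=r+1$. For general $H$, $L$ and $E_0$, a line through $E_0$ meets both Schubert varieties exactly when $A=E_0\cap H$ and $B=E_0+L$, and it then meets each of them once. By (F3), $c=(-1)^r$.
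\end{proof}

\subsection{Continuants}
Given elements $u_1,\dots,u_{n+1}$ and $z_1,\dots,z_n$ of a commutative ring, put $z_0=0$ and define the \emph{continuants} $K_{l,m}$ by
\begin{equation}\label{eqn:rec}
K_{l,l-1}=0,\qquad K_{l,l}=1,\qquad K_{l,m+1}=u_{m+1}K_{l,m}-z_mK_{l,m-1}\quad(l\le m\le n).
\end{equation}

\begin{lem}[Euler]\label{lem:euler}
For $0\le l\le p<k<m\le n+1$,
\begin{equation}\label{eqn:euler}
K_{l,k}K_{p+1,m}-K_{l,m}K_{p+1,k}=z_{p+1}\cdots z_k\,K_{l,p}K_{k+1,m}.
\end{equation}
\end{lem}
\begin{proof}
As sequences in $m\ge k$, both sides satisfy the recurrence in \eqref{eqn:rec} and vanish at $m=k$. So it is enough to compare them at $m=k+1$, where the left side is
\[
w_k=K_{l,k}K_{p+1,k+1}-K_{l,k+1}K_{p+1,k}.
\]
By \eqref{eqn:rec} we have $w_p=K_{l,p}$ and $w_j=z_jw_{j-1}$ for $j>p$. Thus $w_k=z_{p+1}\cdots z_kK_{l,p}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exchange}}
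Form the continuants in the ring $QH_S^*(Fl)[t]$, with $u_i=P_{i-1,i}$ and with $z_k$ as in Section \ref{sec:statement}. Theorem \ref{thm:exchange} is Lemma \ref{lem:euler} combined with the following statement.

\begin{prop}\label{prop:continuant}
We have $P_{l,m}=K_{l,m}$ for all $0\le l\le m\le n+1$.
\end{prop}
\begin{proof}
We use induction on $m-l$. The cases $m-l\le1$ hold by definition, and the case $m-l=2$ is Lemma \ref{lem:line}. Let $m-l\ge3$. For each $k$ with $l<k<m$, equation \eqref{eqn:euler} with $p=k-1$, the induction hypothesis and Lemma \ref{lem:split} give
\[
K_{l,m}\equiv K_{l,k}*K_{k,m}=P_{l,k}*P_{k,m}\equiv P_{l,m}\pmod{q_k}.
\]
Since $QH_S^*(Fl)[t]$ is a free $\Q[q]$-module, $K_{l,m}-P_{l,m}$ is divisible by $q_{l+1}\cdots q_{m-1}$. By \eqref{eqn:rec} this difference is homogeneous of degree $N_m-N_l$, whereas
\[
\deg(q_{l+1}\cdots q_{m-1})=(N_m-N_l)+(N_{m-1}-N_{l+1})>N_m-N_l.
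\]
The difference is therefore zero.
\end{proof}

This completes the proofs of Theorems \ref{thm:exchange} and \ref{thm:main}.

\section{Proof of all-genus Seiberg duality}\label{sec:seiberg}
We recall the varieties of \cite{HZ}. Equip $\mathbf Q_T$ with the potential $W_T$, the sum of those cycles \eqref{eqn:triangle} of which no side was discarded. A flip is then a mutation of quivers with potential in the sense of \cite{DWZ}, as in \cite{LF}. Indeed, an old cycle $abc$, with $a$ entering and $b$ leaving the mutated node, contributes a term $[ab](c+b^*a^*)$ that is removed by reduction, and the other new terms are the cycles of the new triangles.

Let $Z_T=\{dW_T=0\}$ be the critical locus of the trace of the potential on the space of representations with $V_v=\C^{r_v}$. Let $G=\prod_vGL(r_v)$, the product being over the diagonals, and put
\[
\mc Z_T=Z_T/\!\!/_\theta\, G,\qquad \theta(g)=\prod_v\det(g_v)^{\sigma_v}.
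\]
The weights $\sigma_1,\dots,\sigma_n$ of the linear quiver are positive. Under mutation at $v$ the weights change by
\begin{equation}\label{eqn:weights}
\sigma_v'=-\sigma_v,\qquad \sigma_u'=\sigma_u+\max\big(\operatorname{sign}(\sigma_v)\,b_{vu},\,0\big)\,\sigma_v\quad(u\ne v),
\end{equation}
where $b_{vu}$ is the number of arrows $v\to u$ minus the number of arrows $u\to v$. The torus $S$ acts through the root.

\begin{thm}\label{thm:seiberg}
\begin{enumerate}
\item There is an $S$-equivariant isomorphism $\mc Z_T\cong Fl$ under which the bundle with fibre $V_{[l,m]}$ becomes $S_m/S_l$.
\item Let $\mc Z$ and $\mc Z'$ be related by a mutation, and let $\varphi:\mc Z\to\mc Z'$ be the resulting isomorphism. Suppose that $\gamma_i\in H_S^*(\mc Z)$ and $\gamma_i'\in H_S^*(\mc Z')$ satisfy $\gamma_i|_y=\gamma_i'|_{\varphi(y)}$ at every fixed point $y$. Then for all $g$, $a_i$ and $\beta$,
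\[
\langle\tau_{a_1}\gamma_1,\dots,\tau_{a_s}\gamma_s\rangle_{g,s,\beta}^{\mc Z,S}
=\langle\tau_{a_1}\gamma_1',\dots,\tau_{a_s}\gamma_s'\rangle_{g,s,\varphi_*\beta}^{\mc Z',S}.
\]
\end{enumerate}
\end{thm}

The proof needs a description of the semistable locus. It is stated without proof in \cite[Lemma 2.16]{HZ}, so we establish it first.

\subsection{The semistable locus}
Each $j\in\{1,\dots,n+1\}$ is the middle vertex of exactly one triangle $\Delta_j$ of $T$. Denote the linear maps along its arrows \eqref{eqn:triangle} by $\iota_j,\pi_j,\kappa_j$, in that order, with $V_{[i,i]}=0$. The equations of $Z_T$ are
\begin{equation}\label{eqn:critical}
\pi_j\iota_j=0,\qquad\kappa_j\pi_j=0,\qquad\iota_j\kappa_j=0.
\end{equation}
In terms of the initial weights put $h_j=\sigma_1+\dots+\sigma_{j-1}$, so that $h_1<\dots<h_{n+1}$.

\begin{lem}\label{lem:weights}
If a diagonal $u$ is the long side of $\Delta_i$ and the left or right side of $\Delta_j$, then $\sigma_u=h_j-h_i$.
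\end{lem}
\begin{proof}
This holds for the linear quiver. The rule \eqref{eqn:weights} is an involution, so it suffices to check that the stated weights obey it under the flip from $v=[l,k]$ to $v'=[p+1,m]$. Here $\sigma_v=h_{k+1}-h_{p+1}>0$ and $\sigma_{v'}=-\sigma_v$. The long side $v_1$ passes from $\Delta_{k+1}$ to $\Delta_{p+1}$. The side $v_4$ passes from the right of $\Delta_{p+1}$ to the left of $\Delta_{k+1}$. So each of them, if it is a diagonal, gains $\sigma_v$, and no other weight changes. As the arrows leaving $v$ go to $v_1$ and $v_4$, this is \eqref{eqn:weights}.
\end{proof}

We use King's criterion \cite[Proposition 3.1]{King} in the following form. For a representation $M$ that vanishes at the root, put $\sigma(M)=\sum_v\sigma_v\dim M_v$. A representation is semistable if and only if $\sigma(M)\le0$ for all its subrepresentations $M$ vanishing at the root, and $\sigma(M)\ge0$ for all its quotients $M$ vanishing at the root. To obtain this form, replace the root by a node of dimension one and repeat each arrow at the root $N$ times. The sign is the one for which the linear quiver gives $Fl$.

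\begin{lem}\label{lem:stable}
A point of $Z_T$ is semistable if and only if every $\iota_j$ is injective and every $\pi_j$ is surjective.
\end{lem}
\begin{proof}
Let $1\le j\le n+1$. The nodes of the form $[\,\cdot\,,j-1]$ make up a path $C_j^-$ of $\pi$-arrows that starts at the left side of $\Delta_j$. The nodes $[j,\,\cdot\,]$ make up a path $C_j^+$ of $\iota$-arrows that ends at the right side of $\Delta_j$. Either path may be empty. By Lemma \ref{lem:weights}, sums of weights along these paths telescope. A nonempty initial segment of $C_j^-$ has total weight $h_j-h_i$ with $i<j$, which is positive. A nonempty final segment of $C_j^+$ has total weight $h_j-h_i$ with $i>j$, which is negative.

Suppose that $\iota_j$ kills a nonzero vector. This vector and its images along $C_j^-$ span a subrepresentation $M$, because all other arrows leaving the path are $\kappa$-arrows and $\kappa_i\pi_i=0$. The dimension vector of $M$ is the indicator of an initial segment, so $\sigma(M)>0$. Dually, suppose that a nonzero linear form kills the image of $\pi_j$. Since $\iota_i\kappa_i=0$, its pullbacks along $C_j^+$ define a quotient $M$ whose dimension vector is the indicator of a final segment, so $\sigma(M)<0$. In both cases the point is not semistable.

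Conversely, let all $\iota_j$ be injective and all $\pi_j$ surjective. The dimension of a subrepresentation $M$ is nondecreasing along $\iota$-arrows. If $M$ vanishes at the root, it thus vanishes at all nodes $[0,\,\cdot\,]$, and its dimension vector is a sum of indicators of final segments of the $C_j^+$. Hence $\sigma(M)\le0$. The dimension of a quotient $M$ is nonincreasing along $\pi$-arrows. If $M$ vanishes at the root, it vanishes at all nodes $[\,\cdot\,,n+1]$, and its dimension vector is a sum of indicators of initial segments of the $C_j^-$. Hence $\sigma(M)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seiberg}}
By Lemma \ref{lem:stable} and \eqref{eqn:critical}, the scheme $Z_T^{ss}$ is given by the conditions that $\iota_j$ is injective, $\pi_j$ is surjective, $\pi_j\iota_j=0$ and $\kappa_j=0$. A flag $U_\bullet$, together with a basis of $U_m/U_l$ for each diagonal $[l,m]$ of $T$, gives such a point through the natural maps
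\[
U_{j-1}/U_l\xrightarrow{\ \iota_j\ }U_m/U_l\xrightarrow{\ \pi_j\ }U_m/U_j.
\]

To invert this construction, start at the root with $U_0=0$ and $U_{n+1}=\C^N$. Suppose that the space at the long side $[l,m]$ of $\Delta_j$ has been identified with $U_m/U_l$. Define $U_{j-1}\subset U_j$ by
\[
U_{j-1}/U_l=\operatorname{im}\iota_j,\qquad U_j/U_l=\ker\pi_j.
\]
These subspaces have dimensions $N_{j-1}$ and $N_j$, and the definition agrees with the earlier one if $j-1=l$ or $j=m$. The maps $\iota_j$ and $\pi_j$ identify the spaces at the left and right sides with $U_{j-1}/U_l$ and $U_m/U_j$, and we continue with the triangles beyond those sides.

The two constructions are mutually inverse. They work in families, since all the maps have constant rank, and they commute with $S$. So $Z_T^{ss}$ is the fibre product over $Fl$ of the frame bundles of the $S_m/S_l$, for $[l,m]$ a diagonal of $T$. This is a principal $G$-bundle over $Fl$, which proves (1).

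Restriction to the fixed points is injective on $H_S^*(Fl)$, so the hypothesis of (2) says that $\gamma_i=\varphi^*\gamma_i'$. Equivariant isomorphisms preserve Gromov--Witten invariants, and (2) follows. \qed

\begin{rem}
These identifications are the ones in \cite[Theorem 1.1]{HZ}. A fixed flag is a chain of subsets $I_1\subset\dots\subset I_{n+1}=\{1,\dots,N\}$, and the weights at the node $[l,m]$ are indexed by $I_{[l,m]}=I_m\setminus I_l$, with $I_0=\emptyset$. Thus $\varphi$ replaces $I_v$ by $I_{v'}=(I_{v_1}\setminus I_v)\cup I_{v_4}$, which is the bijection of fixed points used there. The map on curve classes in \cite{HZ} is characterized by preserving the pairing with $H^2$, so it is $\varphi_*$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} D. Anderson and L. Chen, Equivariant quantum Schubert polynomials, Adv. Math. \textbf{254} (2014), 300--330.

\bibitem{AS} A. Astashkevich and V. Sadov, Quantum cohomology of partial flag manifolds $F_{n_1\cdots n_k}$, Comm. Math. Phys. \textbf{170} (1995), 503--528; arXiv:hep-th/9401103.

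\bibitem{BPZ} F. Benini, D. S. Park and P. Zhao, Cluster algebras from dualities of 2d $\mc N=(2,2)$ quiver gauge theories, Comm. Math. Phys. \textbf{340} (2015), 47--104.

\bibitem{Buch} A. S. Buch, Quantum cohomology of partial flag manifolds, Trans. Amer. Math. Soc. \textbf{357} (2005), 443--458.

\bibitem{CK} L. Chen and E. Kalashnikov, Quantum cohomology of quiver Schubert varieties, arXiv:2612.15374.

\bibitem{CF} I. Ciocan-Fontanine, On quantum cohomology rings of partial flag varieties, Duke Math. J. \textbf{98} (1999), 485--524.

\bibitem{CKS} I. Ciocan-Fontanine, B. Kim and C. Sabbah, The abelian/nonabelian correspondence and Frobenius manifolds, Invent. Math. \textbf{171} (2008), 301--343.

\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, Quivers with potentials and their representations I: Mutations, Selecta Math. \textbf{14} (2008), 59--119.

\bibitem{FWZ} S. Fomin, L. Williams and A. Zelevinsky, Introduction to cluster algebras, Chapters 4--5, arXiv:1707.07190.

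\bibitem{FZ1} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ2} S. Fomin and A. Zelevinsky, Cluster algebras II: Finite type classification, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem{FP} W. Fulton and R. Pandharipande, Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem{GK} A. Givental and B. Kim, Quantum cohomology of flag manifolds and Toda lattices, Comm. Math. Phys. \textbf{168} (1995), 609--641.

\bibitem{GuK} W. Gu and E. Kalashnikov, A rim-hook rule for quiver flag varieties, arXiv:2009.02810.

\bibitem{HZ} W. He and Y. Zhang, Cluster algebra and quantum cohomology ring: the A-type case, arXiv:2501.00394.

\bibitem{Kim1} B. Kim, Quantum cohomology of partial flag manifolds and a residue formula for their intersection pairings, Internat. Math. Res. Notices (1995), no. 1, 1--15.

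\bibitem{Kim2} B. Kim, On equivariant quantum cohomology, Internat. Math. Res. Notices (1996), no. 17, 841--851.

\bibitem{King} A. D. King, Moduli of representations of finite dimensional algebras, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{LF} D. Labardini-Fragoso, Quivers with potentials associated to triangulated surfaces, Proc. London Math. Soc. \textbf{98} (2009), 797--839.

\bibitem{Post} A. Postnikov, On a quantum version of Pieri's formula, in: Advances in Geometry, Progr. Math. \textbf{172} (1999), 371--383.

\bibitem{Wit} E. Witten, The Verlinde algebra and the cohomology of the Grassmannian, arXiv:hep-th/9312104.

\bibitem{YZ} S.-W. Yang and A. Zelevinsky, Cluster algebras of finite type via Coxeter elements and principal minors, Transform. Groups \textbf{13} (2008), 855--895.

\bibitem{Z} Y. Zhang, Gromov--Witten theory of $A_n$ type quiver varieties and Seiberg duality, arXiv:2112.11812.

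\bibitem{ZZ} Y. Zhang and Z. Zhou, Cluster algebra and quasimap quantum cohomology, arXiv:2511.09875.

\end{thebibliography}
\end{document}
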